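# A negative answer to the Douglas question for harmonic symbols on the Bergman space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a harmonic polynomial $(1-\bar z)^3+p(z)$ that has no zeros on the closed unit disk, but whose Toeplitz operator on the Bergman space has a nontrivial kernel. This answers the Douglas question for harmonic symbols in the negative. Polynomial counterexamples exist on every standard weighted Bergman space, and on the Hardy and Bergman spaces of the ball in every dimension $d\ge2$. We also show that a bounded harmonic symbol that is bounded away from zero need not give a Fredholm operator.

## 1. Introduction

For $\nu>1$, let $\mathcal A_\nu$ be the space of holomorphic functions on the unit disk $\mathbb D$ that are square integrable for
$$dA_\nu=\tfrac{\nu-1}{\pi}(1-|z|^2)^{\nu-2}\,dx\,dy .$$
Its reproducing kernel is $K_w(z)=(1-\bar wz)^{-\nu}$, and $\mathcal A_2=L^2_a$ is the Bergman space. For $\varphi\in L^\infty(\mathbb D)$ put $T_\varphi F=P(\varphi F)$, where $P$ is the orthogonal projection onto $\mathcal A_\nu$. For $f,g\in H^\infty$ we have
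$$T_fF=fF,\qquad T_{\bar g}K_w=\overline{g(w)}\,K_w. \tag{1}$$

Douglas [2] asked whether a Toeplitz operator on the Hardy space is invertible whenever the harmonic extension of its symbol is bounded away from zero on $\mathbb D$. This holds for continuous symbols, by the winding number criterion. Wolff [9] showed that it fails for general bounded symbols. The corresponding problem on the Bergman space is the following.

> **The Douglas question for harmonic symbols.** Let $\varphi$ be bounded and harmonic on $\mathbb D$, with $\inf_{\mathbb D}|\varphi|>0$. Must $T_\varphi$ be invertible on $L_a^2$?

Equivalently, is $\sigma(T_\varphi)$ contained in the closure of $\varphi(\mathbb D)$ for every bounded harmonic $\varphi$?

### Previous results

The answer is known to be positive in the following cases.

* $\varphi$ is real (McDonald and Sundberg [5]).
* $\inf|\varphi|>\frac{2\sqrt2}{3}\|\varphi\|_\infty$ (Zhao and Zheng [10]; see [8] for this constant).
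* $\varphi=\bar z+p$, where the polynomial $p$ has degree at most $2$ (a by-product of the work of Guo, Zhao and Zheng [4]) or has real coefficients (Guan and Zhao [3]).
* $\varphi=ag+b\bar g$ with $g\in H^\infty$ (Yoneda; see [8]), or $\varphi=\bar z^m+az^m+b$ (Cui, Lu, Yang and Zu [1]).
* $\varphi=\bar z+h$ with $h$ any function in the disk algebra (Wang and Zhao [8], August 2026).

For non-harmonic symbols, with the hypothesis placed on the Berezin transform, there is a radial counterexample [10]. Wang and Zhao [8] record the harmonic case as open and call it "the most natural, important, and difficult case" of the question.

### New results

**Theorem 1.** *There is an analytic polynomial $p$ such that $\varphi(z)=(1-\bar z)^3+p(z)$ has no zeros on $\overline{\mathbb D}$ and $T_\varphi$ has a nontrivial kernel on $L^2_a$.*

This is a special case of the following statement.

**Theorem 2.** *For every $\nu>1$ there is $\varepsilon>0$ with the following property. If $g\in H^\infty$ and $\|g-(1-z)^{\nu+1}\|_\infty<\varepsilon$, then there is an analytic polynomial $p$ such that*
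$$\inf_{\mathbb D}|\bar g+p|>0\qquad\text{and}\qquad \ker T_{\bar g+p}\neq\{0\}\ \text{ on }\mathcal A_\nu .$$

Since $g$ may be taken to be a polynomial, every $\mathcal A_\nu$ has a harmonic polynomial counterexample. The Hardy space of the disk, which corresponds to $\nu=1$, has none.

**Corollary 3.** *Let $d\ge2$. On the Hardy space and on each standard weighted Bergman space of the unit ball of $\mathbb C^d$, there is a non-injective Toeplitz operator whose symbol is a pluriharmonic polynomial without zeros on the closed ball.*

**Theorem 4.** *For every $\nu>1$ there is a bounded harmonic function $\Phi$ with $|\Phi|\ge2$ on $\mathbb D$ such that the essential spectrum of $T_\Phi$ on $\mathcal A_\nu$ contains $\overline{\mathbb D}$.*

### Method

Guo, Zhao and Zheng [4], building on Sundberg and Zheng [7], turn the equation $T_{\bar z+p}F=0$ into a first-order linear differential equation. They then design $p$ so that this equation has a solution in $L^2_a$. Their purpose is to produce isolated points of the spectrum.

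We apply the same idea at a boundary zero of the conjugate-analytic part of the symbol. In a logarithmic coordinate the kernel equation is again of first order, exactly so when $\nu=2$, and a slowly varying coefficient gives a zero-free approximate solution. We let this coefficient cross the unit circle along a tight spiral, which keeps the symbol away from zero. Finally we define the analytic part of the symbol from the solution, so that the kernel equation holds exactly.

## 2. The kernel equation on a half-plane

Fix $\nu>1$ and put $n=\nu+1$, which need not be an integer. Powers are principal powers. Let $\Pi=\{\operatorname{Re}\zeta\ge0\}$, and write nonzero points of $\Pi$ as
$$\zeta=e^s,\qquad s=x+i\theta,\qquad |\theta|\le\pi/2 .$$
For a complex measure $m$ with compact support in $[0,\infty)$, define
$$u(\zeta)=\int\frac{dm(y)}{(\zeta+e^y)^\nu},\qquad v(\zeta)=\int\frac{e^{ny}\,dm(y)}{(\zeta+e^y)^\nu}.$$
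The function $u$ is a superposition of reproducing kernels of the half-plane. Formally, (1) says that $v=T_{\bar\zeta^n}u$, so the Toeplitz operator with symbol $\bar\zeta^n-v/u$ annihilates $u$. Section 5 makes this precise. The main work is to prove the following.

**Proposition 5.** *There are such a measure $m$ and a constant $b>0$ for which, at every $\zeta\in\Pi$,*
$$|(1+\zeta)^\nu u(\zeta)|\ge b\qquad\text{and}\qquad N(\zeta):=\bar\zeta^{\,n}u(\zeta)-v(\zeta)\neq0 .$$

Consider the functions
$$W_1(s)=(1+e^{-s})^{-\nu},\qquad W_2(s)=1-\frac{1-(1+e^s)^{-\nu}}{\nu e^s},$$
which are holomorphic for $|\operatorname{Im}s|<\pi$. Put
$$J_j(s)=\int W_j(s-y)\,dm(y),\qquad m_0=\int dm,\qquad m_1=\int e^y\,dm(y).$$
Directly from the definitions,
$$\zeta^\nu u=J_1,\qquad v=m_1-\nu\zeta\,(m_0-J_2). \tag{2}$$

For $\operatorname{Re}w\ge0$ we have $|1+w|\ge\max(1,|w|)$, and Taylor's formula gives
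$$|(1+w)^{-\nu}-1|\le\nu|w|,\qquad |(1+w)^{-\nu}-1+\nu w|\le\tfrac12\nu n|w|^2. \tag{3}$$
Hence $E_j(r,\theta):=W_j(r+i\theta)-\mathbf 1_{\{r\ge0\}}$ satisfies
$$|E_j(r,\theta)|\le ne^{-|r|}\qquad(r\in\mathbb R,\ |\theta|\le\pi/2,\ j=1,2). \tag{4}$$
Let $a_j=\int_{\mathbb R}E_j(r,0)\,dr$. Apply Cauchy's theorem to $W_j$ on the rectangle with vertices $\pm R$ and $\pm R+i\theta$, and let $R\to\infty$. This gives
$$\int_{\mathbb R}E_j(r,\theta)\,dr=a_j+i\theta. \tag{5}$$

**The differential equation.** This paragraph is motivation only. Let $\nu=2$ and $C(s)=\int(1+e^{y-s})^{-1}dm(y)$. Then $J_1=C-C'$ and $J_2=C+\frac12C'$. By (2), the kernel equation $v+k\zeta^3u=0$ for the symbol $\bar\zeta^3+k\zeta^3$ is exactly
$$(1-k)C'+(k+2)C=2m_0-m_1e^{-s}.$$
This is the analogue of the equation in [4]. For general $\nu$, with $m_0=1$, large $x$ and slowly varying data, the corresponding approximate equation is
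$$(a_1k+\nu a_2)\,c'+(k+\nu)\,c=\nu. \tag{6}$$

## 3. A spiral coefficient and an approximate solution

Put $M=\nu(n+6)$. Fix a large number $L$ and a smooth nonincreasing function $\rho:\mathbb R\to[0,M]$ such that:

* $\rho=M$ on $(-\infty,1-L]$ and $\rho=0$ on $[L,\infty)$;
* $\rho=1$ on $[-(n+1)\pi,(n+1)\pi]$;
* $\rho$ takes the value $\nu$ at exactly one point, and that point lies in $2\pi\mathbb Z$.

This is possible because $1<\nu<M$. The last condition ensures that $\rho(\tau)e^{-i\tau}\ne-\nu$ for all real $\tau$.

Let $\delta>0$ be small. In Sections 3 and 4, the constants in $O(\cdot)$ depend only on $\nu$, $L$ and $\rho$. In particular they are uniform in $x$ and $\theta$. For $x\ge0$ define
$$k(x)=\rho(\tau)\Big(1-\frac{\delta\tau}{2n}\Big)e^{-i\tau},\qquad \tau=\delta x-L,$$
and put $X=2L/\delta$. Then $k=0$ on $[X,\infty)$, and $k^{(j)}=O(\delta^j)$ for $0\le j\le3$. By compactness of $[-L,L]$, we also have $1/(k+\nu)=O(1)$.

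**Lemma 6.** *For small $\delta$, all $x\ge0$ and all $|\theta|\le\pi/2$,*
$$\big|e^{-2in\theta}+k(x)+i\theta k'(x)\big|\ge\frac{\pi\delta}{4n}-O(\delta^2).$$

*Proof.* For $x\ge X$ the left side equals $1$. So assume $|\tau|\le L$, and put $\sigma=2n\theta-\tau$. Since
$$k'(x)=\delta\big(\rho'(\tau)-i\rho(\tau)\big)e^{-i\tau}+O(\delta^2),$$
we have
$$e^{i\tau}\big(e^{-2in\theta}+k+i\theta k'\big)=e^{-i\sigma}+Z+O(\delta^2),$$
where
$$Z=\rho(\tau)\Big(1+\frac{\delta\sigma}{2n}\Big)+i\delta\theta\rho'(\tau).$$
There are three cases.

* If $|\sigma|\le\pi/2$, then $|\tau|\le(n+\frac12)\pi$, so $\rho(\tau)=1$. Hence $\operatorname{Re}(e^{-i\sigma}+Z)\ge1-O(\delta)$.
* If $\sigma>\pi/2$, then $\tau<n\pi$, so $\rho(\tau)\ge1$. Hence $|Z|\ge1+\frac{\pi\delta}{4n}$.
* If $\sigma<-\pi/2$, then $\tau>-n\pi$, so $\rho(\tau)\le1$. Hence $|Z|^2\le(1-\frac{\pi\delta}{4n})^2+O(\delta^2)$, which gives $|Z|\le1-\frac{\pi\delta}{4n}+O(\delta^2)$.

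The estimate follows in each case. ∎

We now solve (6) up to second order by the usual adiabatic expansion. On $[0,\infty)$ set
$$c_*=\frac{\nu}{k+\nu},\qquad c=c_*-\frac{a_1k+\nu a_2}{k+\nu}\,c_*' .$$
Then $c=1$ on $[X,\infty)$, and
$$c-c_*=O(\delta),\qquad c'-c_*'=O(\delta^2),\qquad c'=O(\delta),\qquad c''=O(\delta^2). \tag{7}$$
We have $|k|\le M+O(\delta)$ everywhere and $|k|=M+O(\delta)$ on $[0,1/\delta]$. Therefore
$$|c|\ge\frac1{n+7}-O(\delta)\ \text{ on }[0,\infty),\qquad |c|\le\frac1{n+5}+O(\delta)\ \text{ on }[0,1/\delta]. \tag{8}$$

**Lemma 7.** *Let $C_j=c+(a_j+i\theta)c'$ for $j=1,2$. Then*
$$\nu(1-C_2)=(k+i\theta k')\,C_1+O(\delta^2).$$

*Proof.* The difference $(k+i\theta k')C_1-\nu(1-C_2)$ equals
$$\big[(a_1k+\nu a_2)c'+(k+\nu)c-\nu\big]+i\theta\big[k'c+(k+\nu)c'\big]+i\theta(a_1+i\theta)k'c' .$$
By the definition of $c$, the first bracket equals $(a_1k+\nu a_2)(c'-c_*')$. Since $(k+\nu)c_*$ is constant, the second bracket equals $k'(c-c_*)+(k+\nu)(c'-c_*')$. By (7), all three terms are $O(\delta^2)$. ∎

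## 4. Proof of Proposition 5

Let $m$ be the sum of a point mass $c(0)$ at $0$, the measure $c'(y)\,dy$ on $[0,X]$, and a point mass $\eta$ at $X$. Choose $\eta$ so that $m_1=-\nu$, that is,
$$\eta=-e^{-X}\big(\nu+c(0)\big)-\int_0^Xe^{y-X}c'(y)\,dy .$$
Since $c'(X)=0$, (7) gives $|c'(y)|\le O(\delta^2)(X-y)$ on $[0,X]$. Also $e^{-X}=O(\delta^2)$. Hence $\eta=O(\delta^2)$.

The total mass is $m_0=1+\eta$, so (2) gives
$$v=-\nu-\nu\zeta(1+\eta-J_2). \tag{9}$$
Write $x_+=\log\max(1,|\zeta|)$.

**Step 1: the lower bound for $u$.** We have $(1+\zeta)^\nu u=\int Q\,dm$, where
$$Q(y)=\Big(\frac{1+\zeta}{e^y+\zeta}\Big)^{\nu}=\Big(1+\frac{e^y-1}{1+\zeta}\Big)^{-\nu}.$$
Here $Q(0)=1$ and $|Q|\le1$. For $0\le y\le x_+$, (3) gives $|Q(y)-1|\le\nu e^{y-x_+}$. For $y>x_+$ we have $|Q(y)|\le|1+\zeta|e^{-y}\le2e^{x_+-y}$. Since $c'=O(\delta)$, it follows that
$$(1+\zeta)^\nu u(\zeta)=c(0)+\int_0^{x_+}c'(y)\,dy+O(\delta)=c(x_+)+O(\delta). \tag{10}$$
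By (8), the required bound holds with $b=1/(n+8)$ when $\delta$ is small.

**Step 2: $N\ne0$ for $|\zeta|\le e^{1/\delta}$.** First, $N(0)=-m_1=\nu$. For $\zeta\ne0$, (4) and (7) give
$$J_2(s)=c(0)W_2(s)+c(x_+)-c(0)+O(\delta).$$
Since $|W_2|\le n+1$, (8) yields $|J_2|\le\frac{n+3}{n+5}+O(\delta)$. By (8) and (10),
$$|\bar\zeta^{\,n}u|\le|1+\zeta|\Big(\frac1{n+5}+O(\delta)\Big).$$
By (9), $N=\nu(1+\zeta)+\nu\zeta(\eta-J_2)+\bar\zeta^{\,n}u$. Using $|\zeta|\le|1+\zeta|$, we obtain
$$\frac{|N|}{|1+\zeta|}\ge\nu-\nu\,\frac{n+3}{n+5}-\frac1{n+5}-O(\delta)=\frac{2\nu-1}{n+5}-O(\delta).$$
This is positive for small $\delta$.

**Step 3: $N\neq0$ for $|\zeta|\ge e^{1/\delta}$.** Now $x\ge1/\delta$, so $e^{-x}=O(\delta^2)$. By the definitions of $m$ and $E_j$,
$$J_j(s)=c(x)+c(0)E_j(x,\theta)+\int_{-\infty}^xE_j(r,\theta)\,c'(x-r)\,dr+\eta W_j(s-X).$$
The second and fourth terms are $O(\delta^2)$. In the integral, $c'(x-r)=c'(x)+O(\delta^2|r|)$. Thus (4) and (5) give
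$$J_j(s)=c(x)+(a_j+i\theta)c'(x)+O(\delta^2)=C_j+O(\delta^2).$$
By (2), $\bar\zeta^{\,n}u=\zeta e^{-2in\theta}J_1$. Using (9) and then Lemma 7, we get
$$\begin{aligned}
\frac N\zeta&=e^{-2in\theta}J_1+\nu(1+\eta-J_2)+\frac\nu\zeta\\
&=e^{-2in\theta}C_1+\nu(1-C_2)+O(\delta^2)\\
&=\big(e^{-2in\theta}+k+i\theta k'\big)\,C_1+O(\delta^2).
\end{aligned}$$
Lemma 6, (7) and (8) now give
$$\Big|\frac N\zeta\Big|\ge\frac{\pi\delta}{4n(n+7)}-O(\delta^2),$$
which is positive for small $\delta$.

Fixing $\delta$ small enough for all three steps proves the proposition. ∎

## 5. Transfer to the disk

**Proposition 8.** *There are functions $f$ and $U$, holomorphic near $\overline{\mathbb D}$, such that $U$ and $\varphi_0=(1-\bar z)^n+f$ have no zeros on $\overline{\mathbb D}$, and $T_{\varphi_0}U=0$ on $\mathcal A_\nu$.*

*Proof.* Keep fixed the measure $m$ of Section 4, which is supported in $[0,X]$. For $S>e^X$ put
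$$\zeta=S\,\frac{1-z}{1+z},\qquad w_y=\frac{S-e^y}{S+e^y}\quad(0\le y\le X).$$
The points $w_y$ form a compact subset of $(0,1)$. Define the $\mathcal A_\nu$-valued integral
$$U=\int(S+e^y)^{-\nu}K_{w_y}\,dm(y).$$
This function is holomorphic near $\overline{\mathbb D}$. Since $(S+e^y)(1-w_yz)=(1+z)(\zeta+e^y)$, we have
$$U(z)=(1+z)^{-\nu}u(\zeta)\qquad(z\in\mathbb D).$$
Since $|(1+z)(1+\zeta)|\le2S$, Proposition 5 gives $|U|\ge b(2S)^{-\nu}$ on $\mathbb D$, and hence on $\overline{\mathbb D}$.

Let $g_S(z)=(S/2)^n(1-z)^n$. In the variable $\zeta$ this function is
$$G_S(\zeta)=\Big(\frac{S\zeta}{S+\zeta}\Big)^n .$$
By (1), $T_{\bar g_S}U$ is holomorphic near $\overline{\mathbb D}$ and equals $(1+z)^{-\nu}v_S(\zeta)$ on $\mathbb D$, where
$$v_S(\zeta)=\int\frac{G_S(e^y)\,dm(y)}{(\zeta+e^y)^\nu}.$$
So $h_S=(T_{\bar g_S}U)/U$ is holomorphic near $\overline{\mathbb D}$, and
$$T_{\bar g_S-h_S}U=0,\qquad (\bar g_S-h_S)(z)=\overline{G_S(\zeta)}-\frac{v_S(\zeta)}{u(\zeta)} .$$

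It remains to bound this symbol below for large $S$. On $\Pi$ we have $|\zeta+e^y|\ge|1+\zeta|$ and $|(1+\zeta)^\nu u|\ge b$. Hence $v/u$ is bounded on $\Pi$, and
$$\sup_\Pi\Big|\frac{v_S}u-\frac vu\Big|\le\frac{\|m\|}{b}\max_{0\le y\le X}|G_S(e^y)-e^{ny}|\longrightarrow0\qquad(S\to\infty).$$
Fix $R$ with $(R/2)^n\ge2+\sup_\Pi|v/u|$.

* For $|\zeta|\ge R$ and $S\ge R$ we have $|G_S(\zeta)|\ge(R/2)^n$. So the symbol has modulus at least $1$ there when $S$ is large.
* On the compact set $\Pi\cap\{|\zeta|\le R\}$, the symbol converges uniformly to $N/u$, which is continuous and has no zeros.

Thus $\inf_{\mathbb D}|\bar g_S-h_S|>0$ for large $S$. Fix such an $S$ and take $f=-(2/S)^nh_S$. ∎

Proposition 8 already answers the Douglas question.

## 6. Polynomial symbols

We use one standard fact: if $\varphi\in C(\overline{\mathbb D})$ has no zeros on the unit circle, then $T_\varphi$ is Fredholm on $\mathcal A_\nu$. It follows from the compactness of Hankel operators with symbols in $C(\overline{\mathbb D})$; see [6, 11].

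**Proof of Theorems 1 and 2.** Take $\varphi_0$, $f$ and $U$ from Proposition 8, and let $\mu=\min_{\overline{\mathbb D}}|\varphi_0|>0$. The range of $T_{\varphi_0}$ is closed and has finite codimension. Since $U$ and $1/U$ are bounded, the polynomial multiples of $U$ are dense in $\mathcal A_\nu$. Hence there is a finite-dimensional space $\mathcal P$ of analytic polynomials such that $\mathcal A_\nu$ is the direct sum of $\operatorname{ran}T_{\varphi_0}$ and $\mathcal PU$.

Let $Y=(\ker T_{\varphi_0})^\perp$, and consider the continuous polynomial map
$$\mathcal F:L^\infty(\mathbb D)\times\mathcal P\times Y\to\mathcal A_\nu,\qquad \mathcal F(\chi,q,F)=T_{\varphi_0+\chi+q}(U+F).$$
It vanishes at the origin. Its derivative there with respect to $(q,F)$ is
$$(q,F)\mapsto qU+T_{\varphi_0}F,$$
which is an isomorphism of $\mathcal P\times Y$ onto $\mathcal A_\nu$.

By the implicit function theorem, there is $\varepsilon\in(0,\mu/6)$ such that every $\chi$ with $\|\chi\|_\infty<2\varepsilon$ admits $(q,F)$ with $\mathcal F(\chi,q,F)=0$ and $\|q\|_\infty<\mu/3$. Moreover $U+F\ne0$, because $F\perp U$.

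Let $\|g-(1-z)^n\|_\infty<\varepsilon$. Choose a polynomial $p_0$ with $\|p_0-f\|_\infty<\varepsilon$, and apply the preceding paragraph to $\chi=\bar g+p_0-\varphi_0$. With $p=p_0+q$ we get
$$T_{\bar g+p}(U+F)=0,\qquad |\bar g+p|=|\varphi_0+\chi+q|\ge\mu/3 .$$
This proves Theorem 2. Theorem 1 is the case $\nu=2$, $g=(1-z)^3$. ∎

**Proof of Corollary 3.** Each of these spaces has reproducing kernel $(1-\langle z,w\rangle)^{-\nu}$ for some $\nu\ge d>1$. The map $F\mapsto F(z_1)$ embeds $\mathcal A_\nu$ isometrically in it and sends $K_w$ to the kernel at $(w,0,\dots,0)$. By (1) and its analogue on the ball, this map intertwines $T_{\bar g+p}$ with the Toeplitz operator whose symbol is $\overline{g(z_1)}+p(z_1)$. Apply Theorem 2 with a polynomial $g$. ∎

## 7. The essential spectrum

As in Sundberg and Zheng [7], we produce essential spectrum by reproducing one example near the boundary. Here a direct summation suffices.

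**Proof of Theorem 4.** Take $\varphi=\varphi_0/\varphi_0(1)$ and normalize $U$, so that $\varphi(1)=1$, $\|U\|=1$ and $T_\varphi U=0$. Put $\beta=\frac15\min_{\overline{\mathbb D}}|\varphi|\le\frac15$. Let $(\lambda_j)_{j\ge1}$ be a sequence in the disk $|\lambda|\le\beta$ that has every point of this disk as a subsequential limit.

Choose points $\xi_j\ne1$ on the unit circle, with pairwise disjoint relative neighborhoods $V_j\subset\overline{\mathbb D}\setminus\{1\}$, such that $\sup_{V_j}|z-1|\to0$. For $0<r_j<1$ consider the disk automorphism
$$\psi_j(z)=\omega_j\,\frac{r_j-\bar\xi_jz}{1-r_j\bar\xi_jz},$$
where $|\omega_j|=1$ is chosen so that $\psi_j(1)=1$. Put
$$\chi_j=(1-\lambda_j)(\varphi\circ\psi_j-1),\qquad U_j=(U\circ\psi_j)\,(\psi_j')^{\nu/2},$$
using any holomorphic branch of the last power. By Möbius invariance, $\|U_j\|=1$ and $T_{\varphi\circ\psi_j}U_j=0$.

As $r_j\to1$, $\psi_j\to1$ uniformly off $V_j$. We may therefore choose $r_j$ so that $|\chi_j|\le2^{-j}\beta$ off $V_j$ and
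$$\int_{\mathbb D\setminus V_j}|U_j|^2\,dA_\nu=\int_{\psi_j(\mathbb D\setminus V_j)}|U|^2\,dA_\nu\le\frac1j. \tag{11}$$
In particular $U_j\to0$ weakly.

Let $\Psi=1+\sum_j\chi_j$. The series converges boundedly and locally uniformly on $\mathbb D$, so $\Psi$ is bounded and harmonic. With $R_j=\sum_{i\ne j}\chi_i$ we have
$$\Psi=\lambda_j+(1-\lambda_j)\,\varphi\circ\psi_j+R_j. \tag{12}$$
On $V_j$ this gives $|\Psi|\ge5\beta(1-\beta)-2\beta\ge2\beta$. Outside all the $V_j$ we have $|\Psi|\ge1-\beta\ge2\beta$.

Each $\chi_i$ is continuous and vanishes at $1$, and $|\chi_i|\le2^{-i}\beta$ on $V_j$ for $j\neq i$. By dominated convergence, $\sup_{V_j}|R_j|\to0$. The $R_j$ are uniformly bounded, so (11) and (12) give
$$\|(T_\Psi-\lambda_j)U_j\|\le\|R_jU_j\|_{L^2(dA_\nu)}\longrightarrow0 .$$
Thus for each $|\lambda|\le\beta$ there is a weakly null sequence of unit vectors along which $T_\Psi-\lambda$ tends to zero in norm. So $T_\Psi-\lambda$ is not Fredholm. Take $\Phi=\Psi/\beta$. ∎

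## 8. Remarks

1. On $L^2_a$, Theorem 2 with $g=(1-z)^3+tz^j$ and small $t\neq0$ gives polynomial counterexamples $\bar g+p$ with $\deg g=j$ for every $j\ge3$. By [8], there are none with $\deg g\le1$. We do not decide the case $\deg g=2$, and we do not estimate the degree of $p$.

2. Section 4 of the preprint [1] states an injectivity criterion for polynomial symbols that might seem to conflict with the stability proved in Section 6. That criterion is not correct as stated: the symbol $(\bar z-2)(\bar z-\frac12)$ satisfies its hypotheses, yet its Toeplitz operator annihilates $K_{1/2}$.
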